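\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title[Outermost zeros of high derivatives]{The outermost zeros of high derivatives of random polynomials with i.i.d.\ roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p_n$ have $n$ i.i.d.\ roots with a rotationally invariant law. We show that $k$ differentiations multiply the largest modulus of a zero by $1-k/n+o(k/n)$. This holds for every such law when $k/\log n\to\infty$, and for all $k$ under the hypotheses of O'Rourke and Williams, who treated $k=1$ and conjectured the general behavior. For $k$ proportional to $n$ we also find the second term. It has order $(\log n/n)^{1/3}$ for the uniform law on the circle, and order $\log n/\sqrt n$ for the uniform law on the disk. When the density vanishes slowly at the edge, it is given by the maximum of a Gaussian Fourier series plus the largest zero of a Hermite polynomial. When the density vanishes quickly, it has a Weibull law. The upper bounds rest on a deterministic refinement of the Gauss--Lucas theorem, a complex counterpart of the barrier bound for real-rooted polynomials.
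\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the Gauss--Lucas theorem, differentiation never enlarges the convex hull of the zeros of a polynomial. The theorem does not say how far the hull recedes. We study this question for derivatives of arbitrary order of
\[
p_n(z):=\prod_{j=1}^n(z-X_j),
\]
where $X_1,X_2,\ldots$ are independent with a common rotationally invariant law $\mu$. Our object is
\[
R_{n,k}:=\max\{|z| : p_n^{(k)}(z)=0\},\qquad 0\le k\le n-1 .
\]

The bulk of the zeros is now well understood. Pemantle and Rivin \cite{PR} and Kabluchko \cite{K} showed that one derivative preserves the limiting distribution, and this has been extended to $o(n)$ derivatives \cite{ANP,Z}. For $k$ proportional to $n$, O'Rourke \cite{O} and Jalowy \cite{J} recently established the limit predicted in \cite{OS,HK}. These theorems are insensitive to any $o(n)$ zeros, so they give no upper bound on $R_{n,k}$.

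For the first derivative, O'Rourke and Williams \cite{OW} proved that $R_{n,1}=(1-1/n)R_{n,0}+o(1/n)$ with high probability, under a condition on $\mu$ near the edge of its support. They also found the fluctuations, and conjectured that each further derivative moves the zeros inward by another $1/n$. We prove this conjecture for the enclosing radius $R_{n,k}$. We then determine the next term when $k$ is proportional to $n$. In most of the cases considered, that term is not governed by the largest root of $p_n$ at all.

\subsection{Outline}
Section \ref{sec:results} states the results and compares them with earlier work. Section \ref{sec:det} contains the deterministic arguments. The first-order theorem is proved in Section \ref{sec:first}, and the second-order theorem in Sections \ref{sec:neg} and \ref{sec:pos}. Standard probabilistic tools are collected in the appendix.

\subsection{Notation}
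Limits are taken as $n\to\infty$, and $k$ may depend on $n$. The letters $c,C$ denote positive constants which may change from line to line, and $a\asymp b$ means $cb\le a\le Cb$. We write $Y_n=o_\P(b_n)$ if $Y_n/b_n\to0$ in probability, and $Y_n=O_\P(b_n)$ if $Y_n/b_n$ is tight. \emph{With high probability} means with probability tending to one. Throughout,
\[
t:=\frac kn,\qquad \sigma:=\sqrt{\frac{k}{n(n-k)}} .
\]
For a polynomial $p$ with zeros $x_1,\ldots,x_n$ we put
\[
g_p(u):=\frac{up'(u)}{p(u)}-n=\sum_{j=1}^n\frac{x_j}{u-x_j},\qquad
T_p(u):=u-k\frac{p(u)}{p'(u)},
\]
and $W_p(z):=z+k\,p^{(k-1)}(z)/p^{(k)}(z)$. We drop the subscript when the polynomial is clear.

\section{Main results}\label{sec:results}

\begin{theorem}[Each derivative moves the edge by $1/n$]\label{thm:first}
Let $\mu\ne\delta_0$ be a rotationally invariant probability measure on $\C$, and let $1\le k\le n-1$. Then
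\begin{equation}\label{eq:first}
\frac{R_{n,k}}{R_{n,0}}=1-\frac kn+o_\P\Big(\frac kn\Big)
\end{equation}
in each of the following cases.
\begin{enumerate}[(i)]
\item $k/\log n\to\infty$. If also $\limsup k/n<1$, the error is $O_\P\big(\frac kn(\frac{\log n}{k})^{1/3}\big)$.
\item $k$ is arbitrary, $|X_1|\le1$, and $\P(|X_1|\ge1-s)\asymp s^{1+\alpha}$ for small $s$, where $\alpha>-1/10$.
\end{enumerate}
\end{theorem}

Part (i) requires no density, moments or bounded support. Part (ii) covers all the laws in the main theorem of \cite{OW}, where $\alpha>-0.095$. The second-order term depends on $\mu$ near its edge.

\begin{assumption}\label{ass}
The law $\mu$ is rotationally invariant and supported in the closed unit disk. For some $A>0$ and $\alpha\ge-1$,
\[
\P(|X_1|\ge 1-s)\sim As^{1+\alpha}\qquad\text{as } s\downarrow0 .
\]
\end{assumption}

Let $a_j:=\E|X_1|^{2j}$. Let $h_m$ be the largest zero of the Hermite polynomial $\mathrm{He}_m(w):=e^{-D^2/2}w^m$, where $D=d/dw$. Thus $h_1=0$, $h_2=1$ and $h_3=\sqrt3$. For $\alpha\le0$ define
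\begin{equation}\label{eq:dk}
(d_n,\kappa^2):=
\begin{cases}
\left(\Big(\dfrac{\log n}{n}\Big)^{\frac1{2-\alpha}},\ \dfrac{A\,\Gamma(2+\alpha)\Gamma(-\alpha)}{2^{1+\alpha}(2-\alpha)}\right)&\text{if }-1\le\alpha<0,\\[12pt]
\left(\dfrac{\log n}{\sqrt n},\ \dfrac A8\right)&\text{if }\alpha=0,
\end{cases}
\end{equation}
with $\kappa>0$.

\begin{theorem}[The second term]\label{thm:second}
Suppose that Assumption \ref{ass} holds and $k/n\to\tau\in(0,1)$.
\begin{enumerate}[(i)]
\item If $-1\le\alpha\le0$, then in probability
\[
\frac{R_{n,k}-(1-k/n)}{d_n}\longrightarrow c_*:=\inf_{w>0}\big\{(1-\tau)w+\tau\kappa(2w)^{\alpha/2}\big\}.
\]
\item If $0<\alpha<1$ and $1/\alpha$ is not an integer, then in distribution
\[
\sqrt n\,\big(R_{n,k}-(1-k/n)\big)\longrightarrow\tau\max_\theta\Re\cG(\theta)+\sqrt{\tau(1-\tau)}\;h_{\lfloor1/\alpha\rfloor}.
\]
Here $\cG(\theta):=\sum_{j\ge1}\sqrt{a_j}\,\xi_je^{-ij\theta}$, and the $\xi_j$ are independent standard complex Gaussians, $\E|\xi_j|^2=1$.
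\item If $\alpha>0$, then $R_{n,k}=(1-k/n)R_{n,0}+O_\P(n^{-1/2}\log n)$. In particular, if $\alpha>1$, then for every $x>0$
\[
\P\Big(n^{\frac1{1+\alpha}}\big(1-k/n-R_{n,k}\big)>(1-\tau)x\Big)\longrightarrow\exp(-Ax^{1+\alpha}).
\]
\end{enumerate}
\end{theorem}

\begin{example}
For the uniform law on the disk ($\alpha=0$, $A=2$),
\[
R_{n,k}=1-\frac kn+\Big(\frac\tau2+o_\P(1)\Big)\frac{\log n}{\sqrt n}.
\]
For the uniform law on the circle ($\alpha=-1$, $A=1$),
\[
R_{n,k}=1-\frac kn+\Big(\frac12+o_\P(1)\Big)\Big(\frac{9\tau^2(1-\tau)\log n}{n}\Big)^{1/3}.
\]
The second formula shows that the rate in Theorem \ref{thm:first}(i) cannot be improved when $k\asymp n$.
\end{example}

The upper bounds come from a statement about individual polynomials.

\begin{theorem}[A Gauss--Lucas theorem for high derivatives]\label{thm:det}
For every $\eta\in(0,1)$ there are $c,C>0$ with the following property. Let $p$ have degree $n$ and all its zeros in $|u|<\rho$, and suppose that
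\[
\eps:=\max_{|u|=\rho}\Big|\frac{up'(u)}{np(u)}-1\Big|\le c .
\]
Then for $1\le k\le(1-\eta)n$, every zero $z$ of $p^{(k)}$ satisfies
\[
|z|\le\max_{|u|=\rho}\Big|u-k\frac{p(u)}{p'(u)}\Big|+C\rho\,\frac kn\big(k^{-1/2}+k^{-1/5}\eps^{3/5}+\eps^{3/2}\big).
\]
\end{theorem}

We add some comments. Suppose that the support of $\mu$ has outer radius one and $k/n\to\tau\in(0,1)$. By \cite[Theorems 1 and 2]{O}, the limiting distribution of the zeros is rotationally invariant with outer radius $1-\tau$. Together with Theorem \ref{thm:first}, this shows that the convex hull of the zeros of $p_n^{(k)}$ converges in probability, in the Hausdorff metric, to the disk of radius $1-\tau$. To our knowledge the absence of outliers was not known before, even for the uniform law on the disk.

For $k=1$, the largest critical point follows the largest root \cite{OW}, just as a typical critical point follows a nearby root \cite{KS,OW2}. For $k\asymp n$, Theorem \ref{thm:second} shows that the radius follows the largest root to second order when $\alpha>1$. In the other cases, the outermost zero is found in a direction where $\Re g_{p_n}$ is nearly maximal. This field is log-correlated when $\alpha=0$. When $0<\alpha<1$, a cluster of $\lfloor1/\alpha\rfloor$ roots adds a Hermite zero. Related effects of clusters are discussed heuristically in \cite{J}.

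If $p$ is real-rooted and $u$ lies to the right of its zeros, the barrier method of Marcus, Spielman and Srivastava \cite{MSS} bounds the largest zero of $p^{(k)}$ by $T_p(u)$. Ravichandran \cite{R} applied such bounds to complex polynomials by passing to the real parts of the zeros. Theorem \ref{thm:det} keeps the complex map $T_p$. The proof of Theorem \ref{thm:second}(i) shows that, optimized over $\rho$, it is sharp to second order for those random polynomials.

Several ingredients come from earlier work. The map $T_p$ is the finite version of the transport map of \cite{HHJK,J}. Saddle point analysis of Cauchy's formula for high derivatives appears in \cite{BHS}, and our inversion of $T_p$ is modeled on subordination in free probability \cite{B}. Identities obtained by removing one root are central in \cite{J}. We combine one of them with Montel's theorem to produce zeros. Comparing a log-correlated field with a branching random walk is a standard device; see \cite{BZ}.

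We do not identify the limit law at the critical values $\alpha=1,\frac12,\frac13,\ldots$, or the fluctuations beyond the second term when $\alpha\le0$.

\section{Proof of the deterministic results}\label{sec:det}

\subsection{Heuristic overview}
Cauchy's formula gives
\begin{equation}\label{eq:cauchy}
p^{(k)}(z)=\frac{k!}{2\pi i}\oint\frac{p(u)\,du}{(u-z)^{k+1}},\qquad
W_p(z)=\frac{\oint u\,p(u)(u-z)^{-k-1}du}{\oint p(u)(u-z)^{-k-1}du}.
\end{equation}
The saddle points of $p(u)(u-z)^{-k}$ solve $T_p(u)=z$. When one of them dominates, $p^{(k)}(z)\ne0$ and $W_p(z)\approx T_p^{-1}(z)$. We show that this happens slightly outside the image of the circle $|u|=\rho$.

To produce zeros we use Leibniz's rule in the form
\begin{equation}\label{eq:leibniz}
\frac{d^k}{dz^k}\big((z-x)r(z)\big)=r^{(k)}(z)\,\big(W_r(z)-x\big).
\end{equation}
If a region is free of zeros for three separated positions $x$ of one root, then $W_r$ omits three values there. Montel's theorem then continues the approximation $W_r\approx T_r^{-1}$ through the whole region. If the region reaches too far inward, this is impossible.

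\subsection{Important parameters}
In this section $1\le k\le(1-\eta)n$. Until the end of Subsection \ref{sec:detproof}, constants depend only on $\eta$. Note that $\sigma\asymp tk^{-1/2}$ and $n\sigma^2=t/(1-t)$.

Let $p$ be monic with zeros in $|u|<1$, and suppose that $\eps:=\max_{|u|=1}|g(u)|/n\le\eta/4$. Since $g$ is holomorphic outside the disk and vanishes at infinity, $|g|\le\eps n$ on $|u|\ge1$. For $\Re v\ge0$ put
\[
f(v):=\log\Big(1+\frac{\sigma^2g(e^v)}{1+g(e^v)/n}\Big)=\sigma^2g(e^v)\,(1+O(\eps)).
\]
Then $T(e^v)=(1-t)e^{v+f(v)}$ and $|f|\le L:=4t\eps/\eta$. Let $M:=\sup\Re f$, so that $0\le M\le L$. By the maximum principle,
\begin{equation}\label{eq:M}
\max_{|u|=1}|T(u)|=(1-t)e^M .
\end{equation}

\subsection{The saddle point estimate}

\begin{proposition}\label{prop:saddle}
There is $c_0>0$ with the following property. Let $z=(1-t)e^\zeta$ satisfy $|z|\le1$ and $\lambda:=\Re\zeta-M>0$, and put $B:=1+2L/\lambda$. Suppose that
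\begin{equation}\label{eq:cond}
B^{3/2}\sigma\le c_0\lambda,\qquad B^2\eps\le c_0 .
\end{equation}
Then $p^{(k)}(z)\ne0$ and $W(z)=e^{v}\big(1+O(B^{3/2}\sigma)\big)$, where $v$ is the unique solution of $v+f(v)=\zeta$ with $\Re v>0$.
\end{proposition}

\begin{proof}
After a rotation we may assume that $\zeta$ is real. We shall choose a small constant $c_1$, and then $c_0$ small in terms of $c_1$. Since $|z|\le1$, we have $\lambda\le t/\eta$. Hence \eqref{eq:cond} gives
\[
B\lambda\le Ct,\qquad BL\le Cc_0t,\qquad B^3\le Cc_0^2k .
\]
In particular, we may assume that $k$ is large and $k/B^2\ge k^{1/3}$.

\smallskip
\textbf{Step 1: inverting $v+f(v)$.} Let $\Re\xi>M$. The map $v\mapsto\xi-f(v)$ sends the closed right half-plane into the compact convex set $\{\Re v\ge\Re\xi-M,\ |v-\xi|\le L\}$. It therefore has a fixed point $\omega(\xi)$. This point is unique, because a holomorphic self-map of a half-plane with two fixed points is the identity.

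By the Schwarz--Pick lemma, a holomorphic function $h$ with $\Re h\ge0$ on $\{\Re v>x_0\}$ satisfies $|h'(v)|\le\Re h(v)/(\Re v-x_0)$. Take $h=M-f$ and $x_0=0$. Since $\Re\omega=\Re\xi-M+\Re h(\omega)$ and $\Re h\le2L$, we get
\[
|f'(\omega(\xi))|\le\frac{2L}{\Re\xi-M+2L}<1 .
\]
Thus $\omega$ is holomorphic, and $\omega'=1/(1+f'(\omega))$ has real part at least $1/2$. Applying the Schwarz--Pick lemma again, to $\omega'$, we find that on the line $\Re\xi=\zeta$,
\begin{equation}\label{eq:omega}
|\omega-\xi|\le L,\qquad\Re\omega'\ge\tfrac12,\qquad|\omega'|\le B,\qquad|\omega''|\le|\omega'|/\lambda .
\end{equation}

\smallskip
\textbf{Step 2: the main arc.} Let $s_0:=c_1t/B$. For $|s|\le s_0$ put $v(s):=\omega(\zeta+is)$ and $u(s):=e^{v(s)}$. Define
\[
e^{S(v)}:=\frac{p(e^v)}{(e^v-z)^k},\qquad\Lambda(y):=\frac{k(1-t)e^y}{1-(1-t)e^y}.
\]
The definition of $f$ gives $\Lambda(f(v))=n-k+g(e^v)$, and so
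\[
S'(v)=\Lambda(f(v))-\Lambda(\zeta-v).
\]
Along the arc, $\zeta-v(s)=f(v(s))-is$. Therefore $E(s):=S(v(s))-S(v(0))$ satisfies
\[
E'(s)=-s\,b(s),\qquad b(s):=\omega'(\zeta+is)\int_0^1\Lambda'\big(f(v(s))-isx\big)\,dx .
\]
The contribution of the arc to $\oint p(u)(u-z)^{-k-1}du$ is $ie^{S(v(0))}a(0)I$, where
\[
a(s):=\frac{\omega'(\zeta+is)}{1-(1-t)e^{\zeta-v(s)}},\qquad I:=\int_{-s_0}^{s_0}e^{E(s)}\frac{a(s)}{a(0)}\,ds .
\]

For $|y|\le t/4$ we have
\[
\tfrac t2\le|1-(1-t)e^y|\le\tfrac{3t}2,\qquad\Lambda'(y)=\sigma^{-2}\big(1+O(|y|/t)\big),\qquad\Lambda''(y)=O(\sigma^{-2}/t).
\]
The values of $y$ that occur above satisfy $|y|\le L+s_0$, and $B(L+s_0)/t\le Cc_0+c_1$. Their derivatives in $s$ are $O(B)$, and $B/t\le C/\lambda$. So for small $c_1$ and $c_0$, \eqref{eq:omega} yields
\[
\Re b\ge\frac1{4\sigma^2},\qquad|b|\le\frac{2B}{\sigma^2},\qquad|a(0)|\ge\frac1{3t},\qquad\Big|\frac{a'}a\Big|+\Big|\frac{b'}b\Big|\le\frac C\lambda .
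\]
It follows that $\Re E(s)\le-s^2/(8\sigma^2)$ and
\[
\Big|E(s)+\frac{b(0)s^2}2\Big|\le\frac{CB|s|^3}{\sigma^2\lambda}e^{C|s|/\lambda},\qquad\Big|\frac{a(s)}{a(0)}-1\Big|\le\frac{C|s|}\lambda e^{C|s|/\lambda}.
\]
Now use $|e^x-e^y|\le|x-y|\max(|e^x|,|e^y|)$. Since $\sigma\le\lambda$, the Gaussian absorbs the factors $e^{C|s|/\lambda}$, and we obtain
\[
\big|I-\sqrt{2\pi/b(0)}\big|\le CB\sigma^2/\lambda+C\sigma e^{-ck/B^2}.
\]
The main term has modulus at least $\sigma\sqrt{\pi/B}$. By \eqref{eq:cond}, $|I|\ge\sigma/\sqrt B$ once $c_0$ is small. The arc therefore contributes at least $c|e^{S(v(0))}|/k$ in modulus.

\smallskip
\textbf{Step 3: closing the contour.} Put $r_0:=e^\zeta>1$ and $r_1:=r_0e^L$. Join $u(\pm s_0)$ to $r_0e^{\pm is_0}$ by segments. Join the latter two points by the arc of the circle centered at $z$ that lies in $|u|\le r_0$. We have $|u(s)-r_0e^{is}|\le2Lr_0$, while $|r_0e^{is}-z|\ge tr_0$. So the resulting closed contour winds once around $z$.

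The circle has radius
\[
r_0\sqrt{t^2+4(1-t)\sin^2(s_0/2)}\ge r_0t(1+c/B^2),
\]
whereas $|u(0)-z|\le r_0(t+2L)$. Since $L/t\le Cc_0/B^2$, every point $u$ of the closing path satisfies
\begin{equation}\label{eq:gain}
|u(0)-z|^k\le e^{-ck/B^2}|u-z|^k .
\end{equation}

The closing path may enter the region containing the zeros, and we bound $p$ there by reflection. Let $q(w):=\prod_j(1-x_jw)$. By the Schwarz lemma, $|q'(w)/q(w)|=|g(1/w)/w|\le\eps n$ for $|w|\le1$. For $|u|\le r_1$ we have $|u-x_j|\le r_1|1-x_j\bar u/r_1^2|$, and hence
\[
|p(u)|\le r_1^n\,|q(\bar u/r_1^2)|,\qquad\text{while}\qquad|p(u(0))|=|u(0)|^n\,|q(1/u(0))| .
\]
On the closing path, $|u|\le r_1$ and $|\bar u/r_1^2-1/u(0)|\le Ct$. Also $|u(0)|\ge r_1e^{-2L}$. Thus $|p(u)|\le e^{C\eps k}|p(u(0))|$ there.

Combine this with \eqref{eq:gain} and $\eps\le c_0/B^2$. As $\int|du|/|u-z|=O(1)$ along the closing path, its contribution is $O(|e^{S(v(0))}|e^{-ck^{1/3}})$. This is less than half the contribution of the main arc. Hence $p^{(k)}(z)\ne0$.

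\smallskip
\textbf{Step 4: the function $W$.} By \eqref{eq:cauchy}, $W(z)-u(0)$ is the ratio of the integral with the extra factor $u-u(0)$ to the integral just estimated. On the main arc, $|u(s)-u(0)|\le CB|s||u(0)|$. This part of the ratio is therefore at most $C|u(0)|B\sigma^2/|I|\le C|u(0)|B^{3/2}\sigma$. On the closing path, $|u-u(0)|\le Ct|u(0)|$, so that part is at most $C|u(0)|\,tke^{-ck^{1/3}}\le C|u(0)|\sigma$.
\end{proof}

\subsection{The proof of Theorem \ref{thm:det}}\label{sec:detproof}
By scaling we may take $\rho=1$. Let $z=(1-t)e^\zeta$ be a nonzero root of $p^{(k)}$, so that $|z|\le1$ by the Gauss--Lucas theorem. By \eqref{eq:M} we may assume that $\lambda=\Re\zeta-M>0$. Since $B\le1+Ct\eps/\lambda$,
\[
\frac{B^{3/2}\sigma}\lambda\le C\frac{tk^{-1/2}}\lambda+C\Big(\frac{tk^{-1/5}\eps^{3/5}}\lambda\Big)^{5/2},\qquad B^2\eps\le2\eps+C\Big(\frac{t\eps^{3/2}}\lambda\Big)^2 .
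\]
By Proposition \ref{prop:saddle}, one of the conditions \eqref{eq:cond} must fail. For small $\eps$ this forces $\lambda\le Ct(k^{-1/2}+k^{-1/5}\eps^{3/5}+\eps^{3/2})$. Finally, $|z|-(1-t)e^M=|z|(1-e^{-\lambda})\le\lambda$. \qed

\subsection{Producing zeros by moving one root}

\begin{lemma}\label{lem:montel}
Let $r_n$ be polynomials of degree $n$ with zeros in the closed unit disk. Let $d=d_n$ satisfy $\sigma=o(d)$ and $d=o(t)$. Suppose that the functions
\[
F_n(w):=\sigma^2g_{r_n}(e^{dw})/d
\]
are uniformly bounded on $\Re w\ge1$ and converge locally uniformly on $\Re w>0$ to a function $F$. Suppose also that either
\begin{enumerate}[(a)]
\item $F$ is a real constant, or
\item $F(w)=\gamma(w+w_*)^\alpha$, where $\gamma,w_*>0$, $\alpha<0$ and $F'(w_*)=-1$.
\end{enumerate}
Put $x_*:=\inf_{w>0}(w+F(w))$. Fix $x<x_*$, and let $\rho_n=1-o(d)$. Let $\mathcal Y_n$ be the set of $y\in[-1,1]$ for which all zeros of the $k$th derivative of $(z-\rho_ne^{idy})r_n(z)$ have modulus at most $(1-t)e^{dx}$. Then the Lebesgue measure of $\mathcal Y_n$ tends to zero.
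\end{lemma}

\begin{proof}
Suppose not. Along a subsequence, $\mathcal Y_n$ then contains three points that converge to distinct limits $y_1,y_2,y_3$. Consider the meromorphic functions
\[
\Omega_n(\zeta):=\frac{W_{r_n}\big((1-t)e^{d\zeta}\big)-1}{d},\qquad\Re\zeta>x .
\]
By \eqref{eq:leibniz}, $\Omega_n$ omits three values, which converge to $iy_1,iy_2,iy_3$. After M\"obius normalizations, Montel's theorem applies. Along a further subsequence, $\Omega_n$ converges locally uniformly in the spherical metric to a function $\Omega$ that is meromorphic on $\Re\zeta>x$ or identically infinite.

Apply Proposition \ref{prop:saddle} to $r_n(e^du)$. Here $\eps=O(d/t)=o(1)$ and $M\le L=O(d)$. Fix $\zeta$ with $\Re\zeta$ larger than a suitable constant. Then $\lambda\ge d$ and $B=O(1)$, so \eqref{eq:cond} holds for large $n$. Also $|(1-t)e^{d\zeta}|\le1$, since $d=o(t)$. We obtain $\Omega_n(\zeta)=w_n+o(1)$, where $\Re w_n>1$ and $w_n+F_n(w_n)=\zeta+o(1)$. Thus $\Omega$ is meromorphic, and with $\varphi(w):=w+F(w)$,
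\begin{equation}\label{eq:inverse}
\varphi(\Omega(\zeta))=\zeta,\qquad|\Omega(\zeta)-\zeta|\le C\qquad\text{whenever }\Re\zeta\text{ is large}.
\end{equation}

In case (a), it follows that $\Omega(\zeta)=\zeta-x_*$ on the whole half-plane $\Re\zeta>x$. Then $\Omega$ takes the value $iy_1$ at the interior point $x_*+iy_1$. This contradicts Hurwitz's theorem.

In case (b), $\varphi$ is strictly convex on $(0,\infty)$ with minimum $x_*$ at $w_*$. It has a real-analytic inverse $\psi:(x_*,\infty)\to(w_*,\infty)$. For large real $\zeta$ we have $|F'|<1$ on the disk $|w-\zeta|\le C$, so $\varphi$ is injective there. Hence \eqref{eq:inverse} gives $\Omega(\zeta)=\psi(\zeta)$. By analytic continuation, $\Omega=\psi$ on $(x_*,\infty)$. Therefore $\Omega$ is holomorphic at $x_*$ with $\Omega(x_*)=w_*$, and $\varphi\circ\Omega$ is the identity near $x_*$. This is impossible, since $\varphi'(w_*)=0$.
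\end{proof}

We shall apply the lemma to $p_n$ with one root removed, and so with $n-1$ in place of $n$. This changes $\log(1-t)$ by $O(\sigma^2)=o(d)$, and $\sigma$ by a factor $1+o(1)$. Neither change matters.

\section{Proof of Theorem \ref{thm:first}}\label{sec:first}

In this section we condition on the moduli of the roots. Their arguments remain independent and uniform.

\subsection{A criterion}

\begin{lemma}\label{lem:criterion}
Suppose that the moduli are deterministic, with maximum one, and that $k\le(1-\eta)n$. Let $\delta=\delta_n$ satisfy $\sigma=O(\delta)$ and $\delta=o(t)$. If $\max_{|u|=e^\delta}|g_{p_n}(u)|\le Cn\delta/t$ with high probability, then $R_{n,k}=1-t+O_\P(\delta)$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{thm:det} with $\rho=e^\delta$. Both $\eps$ and $k^{-1/2}$ are $O(\delta/t)$, so its error term is $O(\delta)$. On the circle, $|T(u)|=e^\delta|1-t/(1+g(u)/n)|\le1-t+C\delta$. This proves the upper bound.

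For the lower bound, it suffices to show that $\P(R_{n,k}\le(1-t)e^{-d})\to0$ for every sequence $d$ with $\delta=o(d)$ and $d=o(t)$. Say $|X_1|=1$, and let $r_n:=p_n/(z-X_1)$. On $|u|\ge e^\delta$ we have $|g_{r_n}-g_{p_n}|\le1/\delta=O(n\delta/t)$. So with high probability $|g_{r_n}|\le Cn\delta/t$ there.

Take any deterministic sequence $r_n$ obeying this bound. Any rotations of these polynomials satisfy Lemma \ref{lem:montel} with $F=0$. Call a position of $X_1$ bad if it gives $R_{n,k}\le(1-t)e^{-d}$. For each $n$, choose the arc of length $2d$ with the largest proportion of bad positions, and rotate it to be centered at $1$. The lemma, with $x=-1$, shows that this proportion tends to zero. Averaging over arcs gives the same for the whole circle. Since $X_1$ is uniform and independent of $r_n$, the claim follows.
\end{proof}

The array of moduli in the lemma is arbitrary. The conclusion is therefore uniform over arrays for which the hypothesis holds uniformly, and the lemma may be used conditionally.

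\subsection{The proof of part (i)}
With high probability $R_{n,0}>0$, and we rescale so that $R_{n,0}=1$. Suppose first that $k\le(1-\eta)n$, and let $\delta:=t(\log n/k)^{1/3}$. By Lemma \ref{lem:bern}, with high probability,
\[
\max_{|u|=e^\delta}|g(u)|\le C\Big(\sqrt{\frac{n\log n}\delta}+\frac{\log n}\delta\Big)\le\frac{Cn\delta}t .
\]
Lemma \ref{lem:criterion} gives the stated rate. If instead $k/n\to1$, the Gauss--Lucas theorem gives $R_{n,k}\le R_{n,\lfloor(1-\eta)n\rfloor}=\eta+o_\P(1)$ for every $\eta>0$, and \eqref{eq:first} follows. A general sequence $k$ is handled by passing to subsequences. \qed

\subsection{The proof of part (ii)}
By part (i) we may assume that $k\le(\log n)^2$. Put $\rho:=R_{n,0}$ and $\ell:=n^{-9/10}$. Call a root \emph{outer} if its modulus exceeds $\rho-\ell$, and \emph{inner} otherwise.

With high probability $\rho\ge1-b$, where $b:=(\log n/n)^{1/(1+\alpha)}$. The expected number of roots with modulus above $1-b-\ell$ is $O(n(b+\ell)^{1+\alpha})=O(n^{0.19})$. So the following hold with high probability. There are at most $n^{1/5}$ outer roots. Their arguments are $n^{-1/2}$-separated, by a union bound over pairs. By Lemma \ref{lem:bern}, the inner roots contribute at most $n^{0.96}$ to $|g(u)|$ for $|u|\ge\rho-\ell/2$. We work on this event.

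Let $\rho-\ell/4\le|z_0|\le\rho$. Let $x$ be the outer root nearest to $z_0$, and let $r:=p_n/(z-x)$. The other outer roots are at distance at least $cn^{-1/2}$ from $z_0$. Hence $r'/r=n/z_0+O(n^{0.96})$ on the disk of radius $\ell/4$ about $z_0$. For $|z-z_0|\le\ell/8$, $1\le j\le k$ and $|h|=j|z_0|/n$, it follows that
\[
r(z+h)/r(z)=e^{nh/z_0}\big(1+O(jn^{-0.04})\big).
\]
Cauchy's formula and Stirling's formula now give
\[
r^{(j)}(z)/r(z)=(n/z_0)^j\big(1+O(j^{3/2}n^{-0.04})\big).
\]
Therefore $r^{(k)}(z)\ne0$ and $W_r(z)=z+tz_0+o(t)$, uniformly for $|z-z_0|\le\ell/8$.

If $z_0$ is a zero of $p_n^{(k)}$, then \eqref{eq:leibniz} gives $x=(1+t)z_0+o(t)$, so $|z_0|\le\rho(1-t)+o(t)$. As $t=o(\ell)$, this proves the upper bound. For the lower bound, take $z_0=x$ to be the largest root. By Rouch\'e's theorem, $W_r(z)=x$ has a solution $z=(1-t)x+o(t)$. \qed

\section{Proof of results when $\alpha\le0$}\label{sec:neg}

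We prove Theorem \ref{thm:second}(i). Write $d=d_n$ as in \eqref{eq:dk}. Then $\sigma\asymp n^{-1/2}=o(d)$ and $nd^2\ge(\log n)^2$. For $\Re w,\Re w'>0$ define
\[
G_n(\theta,w):=\frac{g_{p_n}(e^{i\theta+dw})}{nd},\qquad K(w,w'):=\kappa^2(w+\overline{w'})^\alpha .
\]
By Lemma \ref{lem:cov}, $G_n$ is centered, $\E[G_n(\theta,w)G_n(\theta,w')]=0$, and
\begin{equation}\label{eq:K}
\log(1/d)\;\E\big[G_n(\theta,w)\overline{G_n(\theta,w')}\big]\longrightarrow K(w,w').
\end{equation}

\subsection{Extremes of the field}

\begin{lemma}\label{lem:field}
\begin{enumerate}[(a)]
\item For each $w_0>0$ there is $C$ such that, with high probability, $|G_n(\theta,w)|\le C$ for all $\theta$ and all $\Re w\ge w_0$. On the same region, the contribution of the last $\lceil n/\log n\rceil$ roots to $G_n$ is uniformly $o_\P(1)$.
\item Fix $w,w'$ in the right half-plane and $s\in\C$. Put
\[
Q:=K(w,w)+2\Re\big(sK(w',w)\big)+|s|^2K(w',w').
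\]
Then $\max_\theta\Re\big(G_n(\theta,w)+sG_n(\theta,w')\big)\le\sqrt Q+o_\P(1)$.
\item For fixed $w>0$, $\max_\theta\Re G_n(\theta,w)\ge\sqrt{K(w,w)}-o_\P(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Apply Lemma \ref{lem:bern} with $\delta=dw_0$. By \eqref{eq:K}, $V=O(n^2d^2/\log n)$, and $\log n/d=o(nd)$. For the last roots, $V$ is smaller by a factor of order $\log n$.

(b) For fixed $\theta$, the real part is a sum of independent centered terms. Each is $O(1/(nd^2))=o(1/\log n)$, and the total variance is $(Q+o(1))/(2\log(1/d))$. Fix $x>\sqrt Q$. By Bernstein's inequality, the sum exceeds $x$ with probability at most $d^{1+c}$. Take a union bound over a grid of angles with spacing $d/\log n$. Since $G_n(\theta+dy,w)=G_n(\theta,w+iy)$, part (a) and Cauchy's estimate show that the variation between grid points is $O(1/\log n)$.

(c) Fix a small $\beta>0$. Let $\delta:=dw$ if $\alpha<0$, and $\delta:=n^{-1/2+\beta}$ if $\alpha=0$. Put
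\[
\mathcal C(\phi):=\sum_{j\ge1}a_je^{-2j\delta}\cos j\phi,\qquad V:=\mathcal C(0).
\]
The process $\sqrt{2/(nV)}\,\Re g(e^{\delta+i\theta})$ has covariance $\mathcal C(\theta-\theta')/V$. Let $Z_\theta$ be the centered Gaussian process with this covariance. The sequence $a_je^{-2j\delta}$ is nonincreasing, so summation by parts gives
\begin{equation}\label{eq:abel}
|\mathcal C(\phi)|\le\sum_{j\le1/|\phi|}a_j+Ca_{\lceil1/|\phi|\rceil}/|\phi|,\qquad0<|\phi|\le1 .
\end{equation}
We claim that there is a set $\Theta\subset[0,1]$ of at most $n$ points such that, for large $n$,
\begin{equation}\label{eq:gmax}
\E\max_{\theta\in\Theta}Z_\theta\ge(1-2\beta)\sqrt{2\log(1/\delta)} .
\end{equation}

If $\alpha<0$, then $V\asymp\delta^\alpha$, and \eqref{eq:abel} gives $|\mathcal C(\phi)|\le C|\phi|^\alpha$. On a grid with spacing $\delta\log n$, all correlations are therefore $o(1)$. The Sudakov--Fernique comparison with independent variables gives \eqref{eq:gmax}.

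If $\alpha=0$, fix an integer $J>1/\beta$ and let $b:=\lfloor\delta^{-1/J}/2\rfloor$. Let $\Theta$ consist of the points
\[
\theta=\sum_{j=1}^{J-1}2e_j(2b)^{-j},\qquad e_j\in\{0,\ldots,b-1\}.
\]
Two points whose digits first differ in place $j$ are at least $(2b)^{-j}\ge\delta^{j/J}$ apart. By \eqref{eq:abel} and Lemma \ref{lem:cov}, their correlation is at most $j/J+o(1)$. For large $n$, the increments of $Z$ therefore have variances at least those of
\[
Z'_\theta:=\sqrt{\frac{1-\beta}J}\;\sum_{j=1}^{J-1}N_{e_1\cdots e_j},
\]
where the $N_{e_1\cdots e_j}$ are independent standard normals. Choosing the best digit at each step shows that
\[
\E\max Z'\ge(1-o(1))(J-1)\sqrt{(1-\beta)/J}\,\sqrt{2\log b}.
\]
The Sudakov--Fernique inequality again gives \eqref{eq:gmax}.

The variance of $\max_\Theta Z$ is at most one. The standardized summands of $\Re g(e^{\delta+i\theta})$ are bounded by $C/(\delta\sqrt V)\le n^{1/2-c}$, in both cases. So Theorem \ref{thm:cck} applies, and with high probability
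\[
\max_\theta\Re g(e^{\delta+i\theta})\ge(1-3\beta)\sqrt{nV\log(1/\delta)} .
\]
If $\alpha<0$, the square root is asymptotic to $nd\sqrt{K(w,w)}$. If $\alpha=0$, it is asymptotic to $(1-2\beta)nd\kappa$. In that case $dw<\delta$, and the maximum principle transfers the bound to the circle $|u|=e^{dw}$. Let $\beta\to0$.
\end{proof}

\subsection{The upper bound}
Fix $w>0$, and apply Theorem \ref{thm:det} with $\rho=e^{dw}$. By Lemma \ref{lem:field}(a), $\eps=O(d)$ with high probability. The error term is then $O(n^{-1/2}+n^{-1/5}d^{3/5}+d^{3/2})=o(d)$. Moreover,
\[
|T(e^{i\theta+dw})|=1-t+d\big((1-t)w+t\Re G_n(\theta,w)\big)+O(d^2).
\]
Lemma \ref{lem:field}(b) with $s=0$ gives
\[
R_{n,k}\le1-t+d\big((1-\tau)w+\tau\kappa(2w)^{\alpha/2}+o_\P(1)\big).
\]
Taking the infimum over $w$ proves the upper bound.

\subsection{The lower bound}
If $\alpha<0$, let $w_*$ be the minimizer in the definition of $c_*$. If $\alpha=0$, let $w_*=1$. Put $n':=n-\lceil n/\log n\rceil$. Let $\theta_n$ maximize the contribution of $X_1,\ldots,X_{n'}$ to $\Re G_n(\theta,w_*)$. By Lemma \ref{lem:field}(a) and (c),
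\begin{equation}\label{eq:best}
\Re G_n(\theta_n,w_*)\ge\sqrt{K(w_*,w_*)}-o_\P(1).
\end{equation}

Consider the polar rectangle
\[
\Delta_n:=\{\varrho e^{i\theta}:1-d(\log n)^{-1/2}\le\varrho\le1,\ |\theta-\theta_n|\le d\}.
\]
It is independent of the roots with index above $n'$, and
\[
(n-n')\mu(\Delta_n)\asymp nd^{2+\alpha}(\log n)^{-(3+\alpha)/2}\longrightarrow\infty .
\]
So with high probability there is a first index $J>n'$ with $X_J\in\Delta_n$. Conditionally on $J$, $|X_J|$ and the other roots, the argument of $X_J$ is uniform on $[\theta_n-d,\theta_n+d]$.

It is enough to prove the lower bound along a subsequence of any given subsequence. We may therefore assume that, almost surely, $J$ exists for large $n$, and the estimates in \eqref{eq:best} and Lemma \ref{lem:field}(a),(b) hold for countable dense sets of parameters that include $w_*$ and $s=0$.

The functions $G_n(\theta_n,\cdot)$ then form a normal family. Any limit $H$ satisfies
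\[
\Re\big(H(w_*)+sH(w)\big)\le\Big(K(w_*,w_*)+2\Re\big(sK(w,w_*)\big)+|s|^2K(w,w)\Big)^{1/2}
\]
for all $w$ and $s$. By \eqref{eq:best}, equality holds at $s=0$. The two sides thus have the same gradient in $s$ at $0$, which gives
\[
H(w)=\frac{K(w,w_*)}{\sqrt{K(w_*,w_*)}}=\kappa(2w_*)^{-\alpha/2}(w+w_*)^\alpha .
\]
Hence $G_n(\theta_n,\cdot)\to H$ locally uniformly. Removing $X_J$ changes $G_n$ by $O(1/(nd^2))=o(1)$ on each half-plane $\Re w\ge w_0>0$.

Let $r_n$ be $p_n/(z-X_J)$, rotated so that $\theta_n$ becomes $0$. Since $n\sigma^2\to\tau/(1-\tau)$, these polynomials almost surely satisfy the hypotheses of Lemma \ref{lem:montel} with $F=\frac\tau{1-\tau}H$ and $\rho_n=|X_J|$. Indeed, $F$ is constant if $\alpha=0$. If $\alpha<0$, then $F'(w_*)=-1$ is the first-order condition defining $w_*$. In both cases $x_*=c_*/(1-\tau)$.

For $x<x_*$, the lemma shows that the conditional probability of the event $\{R_{n,k}\le(1-t)e^{dx}\}$ tends to zero almost surely. By dominated convergence, so does its probability. This completes the proof of Theorem \ref{thm:second}(i). \qed

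\section{Proof of results when $\alpha>0$}\label{sec:pos}

\subsection{The proof of Theorem \ref{thm:second}(iii)}
Put $\rho:=R_{n,0}$, $b:=(\log n/n)^{1/(1+\alpha)}$ and $\delta:=n^{-1/2}\log n$. With high probability $\rho\ge1-b$, and at most $(\log n)^2$ roots have modulus above $1-2b$. Since $\E(1-|X_1|)^{-1}<\infty$, we also have $\sum_j(1-|X_j|)^{-1}\le n\sqrt{\log n}$ with high probability.

Condition on such moduli, and note that $\rho-|X_j|\ge(1-|X_j|)/2$ when $|X_j|\le1-2b$. After rescaling by $\rho$, the quantity $V$ of Lemma \ref{lem:bern} satisfies
\[
V\le2n\sqrt{\log n}+(\log n)^2/\delta\le n\log n .
\]
Hence $|g|\le Cn\delta$ on $|u|=\rho e^\delta$ with high probability. Lemma \ref{lem:criterion} gives $R_{n,k}=(1-t)\rho+O_\P(\delta)$. Finally, $\P(n^{1/(1+\alpha)}(1-\rho)>x)\to\exp(-Ax^{1+\alpha})$, and $n^{1/(1+\alpha)}\delta\to0$ when $\alpha>1$. \qed

\subsection{The local effect of a cluster}

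\begin{lemma}\label{lem:heat}
Let $k/n\to\tau\in(0,1)$, and let $p_n$ be deterministic monic polynomials of degree $n$ with zeros in the closed unit disk. Suppose that $\sigma\max_{|u|=e^\sigma}|g(u)|=O(1)$, and that
\[
\sigma g(e^{\sigma w})\longrightarrow\gamma+P'(w)/P(w)
\]
locally uniformly on $\Re w>0$. Here $\gamma\in\C$, and $P$ is a monic polynomial of degree $l\ge0$ with zeros in $\Re w\le0$. Then there are zero-free entire functions $c_n$ such that
\[
c_n(\zeta)\,p_n^{(k)}\big((1-t)e^{\sigma\zeta}\big)\longrightarrow\big(e^{-D^2/2}P\big)(\zeta-\gamma)
\]
locally uniformly on $\C$. If $l\ge1$, every zero of $e^{-D^2/2}P$ has real part at most $h_l$.
\end{lemma}

\begin{proof}
In \eqref{eq:cauchy} take $z=(1-t)e^{\sigma\zeta}$ and $u=e^{\sigma w}$, where $w=1+iy$ and $|y|\le\pi/\sigma$. Up to a zero-free entire factor, $p_n^{(k)}(z)$ equals
\[
\int_{-\pi/\sigma}^{\pi/\sigma}\frac{q_n(w)}{q_n(1)}\,H_n(\zeta-w)\,dy,
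\]
where
\[
q_n(w):=e^{-n\sigma w}p_n(e^{\sigma w}),\qquad H_n(s):=e^{-(n-k)\sigma s}\Big(\frac{1-(1-t)e^{\sigma s}}t\Big)^{-k-1}.
\]
We have $q_n'/q_n=\sigma g(e^{\sigma w})$. So $q_n(w)/q_n(1)$ converges to $e^{\gamma(w-1)}P(w)/P(1)$, and it is bounded by $e^{C|y|}$.

Taylor expansion gives $H_n(s)\to e^{s^2/2}$ locally uniformly. For $\zeta$ in a compact set, the identity $|1-\varrho e^{i\phi}|^2=(1-\varrho)^2+4\varrho\sin^2(\phi/2)$ gives $|H_n(\zeta-w)|\le Ce^{-cy^2}$. By dominated convergence, the integral tends locally uniformly to a nonzero constant times
\[
\int_{\mathbb R}P(w)e^{\gamma w+(w-\zeta)^2/2}\,dy=e^{\gamma\zeta-\gamma^2/2}\int_{\mathbb R}P(\zeta-\gamma+iy)e^{-y^2/2}\,dy .
\]
The last integral is $\sqrt{2\pi}\,(e^{-D^2/2}P)(\zeta-\gamma)$.

For fixed $\zeta$, the value $(e^{-D^2/2}P)(\zeta)$ is symmetric and multi-affine in the zeros of $P$. The Grace--Walsh--Szeg\H{o} theorem \cite[Section 3.4]{RS} says that such a function, evaluated at points of a closed half-plane, takes the same value at some diagonal point $(x,\ldots,x)$ with $x$ in that half-plane. So the value equals $\mathrm{He}_l(\zeta-x)$ for some $x$ with $\Re x\le0$. The zeros of $\mathrm{He}_l$ are real, so if it vanishes then $\Re\zeta\le h_l$.
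\end{proof}

\subsection{Inner and outer roots}
From now on $0<\alpha<1$, and $m:=\lfloor1/\alpha\rfloor$ satisfies $m\alpha<1<(m+1)\alpha$. Fix a sufficiently small $\beta\in(0,\alpha/4)$, and let $\ell:=n^{-1/2+\beta}$. Call a root \emph{outer} if its modulus exceeds $1-\ell$, and put
\[
\cG_n(u):=\frac1{\sqrt n}\sum_{j:\,|X_j|\le1-\ell}\frac{X_j}{u-X_j}.
\]

\begin{lemma}\label{lem:events}
\begin{enumerate}[(a)]
\item The $\beta$-H\"older norm of $\cG_n$ on $1\le|u|\le2$ is tight. Moreover, $\cG_n(e^{i\theta})$ converges in distribution to $\cG(\theta)$ in the uniform norm.
\item With high probability, no arc of length $2\ell$ contains the arguments of $m+1$ outer roots.
\item There is a sequence $\delta_n\to0$ such that, with high probability, every arc of the unit circle of length $\delta_n$ contains a point lying within $\delta_n\sigma$ of $m$ roots.
\end{enumerate}
\end{lemma}

\begin{proof}
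(a) Let $|u|=1+s$ with $0<s\le1$. The summands of $\cG_n'(u)$ are independent and centered. Averaging over the argument, we see that their total variance is at most $C\,\E(s+1-|X_1|)^{-3}\le Cs^{\alpha-2}$. Each summand is bounded by $n^{-1/2}(s+\ell)^{-2}\le s^{2\beta-1}$, because $\ell^{1+2\beta}\ge n^{-1/2}$. Bernstein's inequality therefore gives $\|\cG_n'(u)\|_q\le C_qs^{2\beta-1}$ for every $q\ge1$.

By subharmonicity, the maximum of $|\cG_n'|^q$ on $|u|=1+s$ is at most $C/s$ times its mean on $|u|=1+s/2$. Hence
\[
\E\max_{|u|=1+s}|\cG_n'(u)|\le C_qs^{2\beta-1-1/q}.
\]
Take $q>1/\beta$ and sum over dyadic $s$. By the maximum principle, $|\cG_n'(u)|\le K_n(|u|-1)^{\beta-1}$ for $1<|u|\le2$, where $\E K_n\le C$. Integrating this bound shows that the H\"older seminorm is at most $CK_n$. Since $\cG_n$ has mean zero on circles, the whole norm is tight.

The coefficient of $u^{-j}$ in $\cG_n$ is $n^{-1/2}\sum_lX_l^j\mathbf 1_{\{|X_l|\le1-\ell\}}$. By the central limit theorem and rotational invariance, these coefficients converge jointly to $(\sqrt{a_j}\,\xi_j)_{j\ge1}$. This identifies the limit.

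(b) The expected number of such $(m+1)$-tuples is
\[
O\big((n\ell^{1+\alpha})^{m+1}\ell^m\big)=O\big(n^{\frac12-\frac{(m+1)\alpha}2+O(\beta)}\big),
\]
which tends to zero when $\beta$ is small.

(c) Fix $\delta>0$ and an arc. Along the arc, place $\asymp1/\sigma$ disjoint polar rectangles of side $\delta\sigma/4$ that touch the unit circle. Keep only the first $N$ roots, where $N$ is an independent Poisson variable of mean $n/2$. Then $N\le n$ with high probability, and the counts in the rectangles are independent. Each count is at least $m$ with probability $\asymp(n\sigma^{2+\alpha})^m\asymp n^{-m\alpha/2}$. This is much larger than $\sigma$, so with high probability some rectangle contains $m$ roots. Apply this to a finite partition of the circle into short arcs, and let $\delta\to0$ slowly.
\end{proof}

\subsection{The proof of Theorem \ref{thm:second}(ii)}
Let $s_\tau:=\lim\sigma\sqrt n=\sqrt{\tau/(1-\tau)}$. We claim that
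\begin{equation}\label{eq:claim}
\frac1\sigma\log\frac{R_{n,k}}{1-t}=s_\tau\max_{|u|=1}\Re\cG_n(u)+h_m+o(1)
\end{equation}
for every deterministic sequence of root configurations that has the properties in Lemma \ref{lem:events}(b),(c), and for which the H\"older norms in (a) are bounded. By Lemma \ref{lem:events}, \eqref{eq:claim} then holds for the random roots with $o_\P(1)$ in place of $o(1)$. Since $(1-\tau)s_\tau^2=\tau$ and $(1-\tau)s_\tau=\sqrt{\tau(1-\tau)}$, the theorem follows. In proving \eqref{eq:claim} we may pass to subsequences.

Let $\theta_n$ be any sequence of angles. Consider $\sigma g(e^{i\theta_n+\sigma w})$ for $w$ in a compact subset of the right half-plane. It has three parts.
\begin{itemize}
\item The roots that are not outer contribute $s_\tau\cG_n(e^{i\theta_n})+o(1)$, by the H\"older bound.
\item The outer roots at angular distance more than $\ell$ from $\theta_n$ contribute $O\big(\sigma\sum_{j\le n}m/(j\ell)\big)=o(1)$, by (b).
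\item At most $m$ outer roots remain. Writing one of them as $e^{i\theta_n+\sigma x}$, with $\Re x\le0$ and $\sigma x=O(\ell)$, its contribution is $1/(w-x)+o(1)$.
\end{itemize}
As the angles are arbitrary, $\sigma\max_{|u|=e^\sigma}|g(u)|=O(1)$. Along a subsequence, each of the numbers $x$ converges or tends to infinity. The rotated polynomials then satisfy Lemma \ref{lem:heat}, with $\deg P\le m$ and $\gamma=s_\tau\lim\cG_n(e^{i\theta_n})$.

For the lower bound in \eqref{eq:claim}, use (c) to choose $e^{i\theta_n}$ within $\delta_n$ of a maximum point of $\Re\cG_n$ and within $\delta_n\sigma$ of $m$ roots. Then $P(w)=w^m$. By Lemma \ref{lem:heat} and Hurwitz's theorem, $p_n^{(k)}$ has a zero at $(1-t)e^{i\theta_n+\sigma(\gamma+h_m+o(1))}$. This proves the lower bound.

For the upper bound, Theorem \ref{thm:det} with $\rho=e^\sigma$ and $\eps=O(\sigma)$ gives $R_{n,k}\le1-t+O(\sigma)$. Together with the lower bound, this shows that a largest zero has the form $(1-t)e^{i\theta_n+\sigma\zeta_n}$, with $\zeta_n$ real and bounded. Use these angles, and assume that $\zeta_n\to\zeta$. By Lemma \ref{lem:heat}, $e^{-D^2/2}P$ vanishes at $\zeta-\gamma$. So $P$ is not constant, and $\zeta\le\Re\gamma+h_{\deg P}\le\Re\gamma+h_m$. This proves \eqref{eq:claim}. \qed

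\appendix
\section{Additional tools and results}

We use three standard inequalities; see \cite{BLM}. \emph{Bernstein's inequality} states that a sum $S$ of independent centered real variables, each bounded by $b$ and with total variance $V$, satisfies
\[
\P(S>x)\le\exp\Big(-\frac{x^2}{2V+2bx/3}\Big).
\]
In particular $\|S\|_q\le C_q(\sqrt V+b)$. The \emph{Sudakov--Fernique inequality} states that $\E\max Z\ge\E\max Z'$ for centered Gaussian vectors satisfying $\E(Z_a-Z_b)^2\ge\E(Z'_a-Z'_b)^2$ for all $a,b$. Finally, the maximum of jointly Gaussian variables of variance one has variance at most one.

We also use the following special case of \cite[Proposition 2.1]{CCK}.

\begin{theorem}[Chernozhukov, Chetverikov and Kato]\label{thm:cck}
Let $Y_1,\ldots,Y_n$ be i.i.d.\ centered vectors in $\mathbb R^q$, $q\ge3$, whose coordinates have variance one and are bounded by $b$. Let $Z$ be a centered Gaussian vector with the same covariance. Then, for an absolute constant $C$,
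\[
\sup_x\Big|\P\Big(\max_a\frac1{\sqrt n}\sum_{j=1}^nY_{j,a}\le x\Big)-\P\Big(\max_aZ_a\le x\Big)\Big|\le C\Big(\frac{b^2\log^7(qn)}n\Big)^{1/6}.
\]
\end{theorem}

\begin{lemma}\label{lem:bern}
Let $(X_j)$ be at most $n$ independent rotationally invariant variables with $|X_j|\le1$, and let $1/n\le\delta\le1$. Put
\[
V:=\sum_j\E\frac{|X_j|^2}{e^{2\delta}-|X_j|^2}\le\frac n{2\delta}.
\]
For an absolute constant $C$, with probability $1-O(1/n)$,
\[
\sup_{|u|\ge e^\delta}\Big|\sum_j\frac{X_j}{u-X_j}\Big|\le C\Big(\sqrt{V\log n}+\frac{\log n}\delta\Big).
\]
\end{lemma}

\begin{proof}
For $|u|=e^\delta$, expand $X_j/(u-X_j)=\sum_{l\ge1}(X_j/u)^l$. This shows that the summands are centered, with total variance $V$. They are bounded by $1/\delta$. Apply Bernstein's inequality to the real and imaginary parts at $n^4$ equally spaced points of the circle. The derivative of the sum is at most $n^3$, so the bound extends to the whole circle. The maximum principle extends it to the exterior.
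\end{proof}

\begin{lemma}\label{lem:cov}
Suppose that Assumption \ref{ass} holds, and let $Y(v):=X_1/(e^v-X_1)$ for $\Re v>0$. Then
\[
\E Y(v)=\E[Y(v)Y(v')]=0,\qquad\E\big[Y(v)\overline{Y(v')}\big]=\sum_{j\ge1}a_je^{-j(v+\overline{v'})} .
\]
Moreover $a_j\sim A\,\Gamma(2+\alpha)(2j)^{-1-\alpha}$. For fixed $s$ with $\Re s>0$, as $\delta\downarrow0$,
\[
\sum_{j\ge1}a_je^{-j\delta s}\sim
\begin{cases}
2^{-1-\alpha}A\,\Gamma(2+\alpha)\Gamma(-\alpha)\,(\delta s)^\alpha&\text{if }-1\le\alpha<0,\\
\frac A2\log(1/\delta)&\text{if }\alpha=0 .
\end{cases}
\]
\end{lemma}

\begin{proof}
The identities follow from the geometric series and rotational invariance. Next,
\[
a_j=\int_0^12j(1-x)^{2j-1}\,\P(|X_1|\ge1-x)\,dx,
\]
and the substitution $x=y/(2j)$ gives the asymptotics of $a_j$. If $\alpha<0$, the last sum is asymptotically a multiple of a Riemann sum for $\int_0^\infty y^{-1-\alpha}e^{-sy}\,dy=\Gamma(-\alpha)s^\alpha$. If $\alpha=0$, it equals $\sum_{j\le1/\delta}a_j+O(1)$.
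\end{proof}

\end{document}
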